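\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\slack}{\operatorname{slack}}

\title{Maximum Coverage $k$-Antichains and Chains:\\ An Uncapacitated Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be an acyclic digraph and $k$ a positive integer. The problems MA-$k$ and MC-$k$ ask for $k$ antichains and for $k$ chains, respectively, that cover as many vertices as possible. C\'aceres, Grigorjew, Jiamjitrak and Tomescu~[ESA'26] solved both problems, and their Greene-Kleitman duals, in $|E|^{1+o(1)}$ time. Besides minimum cost flow, their proof relies on the Greene-Kleitman theorems, on near-linear time shortest paths with negative weights, and on a chain extraction algorithm built on mergeable dictionaries.

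We give a shorter proof whose only external ingredient is minimum cost flow.
\begin{itemize}
\item We use a network without capacities, in which a dual solution is itself a family of disjoint antichains and the dual objective counts the vertices they cover. Correctness for all four problems then follows from one equation: the primal and dual values agree.
\item We turn the flow into chains by rerouting it around vertices of smallest degree, using only linked lists.
\end{itemize}
On the same network, the classical primal-dual method solves MC-$k$ exactly in $O(k|E|)$ time and MA-$k$ exactly in $O(\alpha_1|E|)$ time, where $\alpha_1$ is the width of $G$.
\end{abstract}

\section{Introduction}

A set of vertices of a directed acyclic graph (DAG) $G=(V,E)$ is a \emph{chain} if it is contained in a path, and an \emph{antichain} if none of its vertices reaches another. Maximum Coverage $k$-Antichains (MA-$k$) is the problem of finding $k$ disjoint antichains with the largest possible union, whose size is denoted $\alpha_k$. Replacing antichains by chains gives the problem MC-$k$ and the number $\beta_k$.

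Each of the two problems has a dual. The \emph{$k$-norm} of a partition of $V$ is the sum of $\min(|S|,k)$ over its parts $S$. The problem MCP-$k$ asks for a partition into chains of least $k$-norm, and MAP-$k$ for a partition into antichains of least $k$-norm. By the Greene-Kleitman (GK) theorems~\cite{GK,Greene}, these two minima are $\alpha_k$ and $\beta_k$. The case $k=1$ gives the theorems of Dilworth~\cite{Dilworth} and Mirsky~\cite{Mirsky}.

On the algorithmic side, Fulkerson~\cite{Fulkerson} reduced MCP-$1$ and MA-$1$ to bipartite matching in the transitive closure of $G$, which can have quadratic size. Algorithms that work on $G$ itself find a minimum chain partition in $O(\alpha_1|E|\log|V|)$ time~\cite{Makinen}, in $O(\alpha_1^2|V|+|E|)$ time~\cite{MPC}, and in $|E|^{1+o(1)}$ time~\cite{Caceres}. For general $k$, the bound $|E|^{1+o(1)}$ was first reached for MC-$k$~\cite{KP22,Caceres}. For MA-$k$, Kogan and Parter~\cite{KP24} improved Gavril's cubic algorithm~\cite{Gavril} to $(k|E|)^{1+o(1)}$ time.

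Several of these algorithms grew out of proofs of the GK theorems. Frank's proof~\cite{Frank} uses minimum cost flow on the transitive closure, and Schrijver's~\cite[Theorems 14.8 and 14.10]{Schrijver} uses it on $G$. By adapting the latter, C\'aceres, Grigorjew, Jiamjitrak and Tomescu~\cite{CGJT} obtained almost linear time for all four problems. Theirs is the only earlier proof of this result that we know.

\subsection{Overview of our results}

Our main contribution is a simpler proof of their theorem. In running times stated in terms of $|E|$ we make the usual assumption $|V|=O(|E|)$; otherwise read $|V|+|E|$ for $|E|$.

\begin{theorem}[{\cite[Theorem 1]{CGJT}}]\label{thm:main}
For every DAG $G=(V,E)$ and every positive integer $k$, each of MA-$k$, MCP-$k$, MC-$k$ and MAP-$k$ can be solved deterministically in $|E|^{1+o(1)}$ time.
\end{theorem}

Like~\cite{CGJT}, we call an almost linear time algorithm for minimum cost flow~\cite{Chen,Brand}. Some tool of this strength is needed, since MCP-$1$ on DAGs of height two is maximum bipartite matching. We remove the other three ingredients of their proof.

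\begin{enumerate}
\item \emph{The GK theorems and the residual graph analysis.} To certify its solutions, \cite{CGJT} invokes the GK theorems and proves a path version of them, by examining each type of residual edge and then double counting. Further exchange arguments convert between the two versions. For us, equation~\eqref{eq:key} replaces all of this, and the GK theorems come out as a consequence.
\item \emph{Mergeable dictionaries.} The chains in~\cite{CGJT} are extracted with the algorithm of~\cite{Caceres}, which rests on this amortized data structure. We prove what is needed from scratch, with linked lists and a harmonic sum (Lemma~\ref{lem:chains}).
\item \emph{Negative-weight shortest paths.} The antichains in~\cite{CGJT} are computed with algorithms such as~\cite{BNW}. We call the flow algorithm a second time instead (Lemma~\ref{lem:pair}).
\end{enumerate}

The tools we use have earlier sources. Our network arises from that of~\cite{CGJT,Schrijver} by the textbook step of saturating the negative edges, after which the capacities can be dropped. It is also close in spirit to the coflows of Cameron and Edmonds~\cite{CE}. Reading antichains from node potentials is Frank's idea, and Lemma~\ref{lem:cert} is a counting form of his orthogonality criterion~\cite{Frank}. The second flow call is standard; see~\cite[Lemma C.9]{Chen}. Babenko and Karzanov~\cite{BK} split off flow at vertices of minimum degree in order to decompose flows with few terminals, and Lemma~\ref{lem:chains} adapts this technique to chains. Our contribution is the observation that this form of the network, combined with this technique, leaves almost nothing to verify.

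The same lemmas give parameterized bounds if the fast flow algorithm is replaced by the primal-dual method of Ford and Fulkerson~\cite{FF}, which Frank ran on the transitive closure.

\begin{theorem}\label{thm:param}
For every DAG $G=(V,E)$ and $1\le k\le|V|$, the problems MC-$k$ and MAP-$k$ can be solved in $O(k|E|)$ time, and the problems MA-$k$ and MCP-$k$ in $O((\alpha_k/k)|E|)$ time.
\end{theorem}

Since $k\le\beta_k$, this strengthens the bounds $\tilde O(\beta_k|E|)$ and $\tilde O(\alpha_k|E|)$ of~\cite[Theorem 2]{CGJT}. Since $\alpha_k/k\le\alpha_1$, it also gives exact solutions within the running times of the $(1-1/e)$-approximations of~\cite[Theorem 3]{CGJT}.

Section~\ref{sec:prelim} fixes notation and defines the networks. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:param}, which is not needed for the main result, proves Theorem~\ref{thm:param}.

\section{Preliminaries and the uncapacitated reductions}\label{sec:prelim}

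Let $n=|V|$ and $m=|V|+|E|$. We assume $k\le n$, because a solution for $k=n$ is also a solution for every larger $k$. The members of a collection $\C$ of chains are pairwise disjoint and may be empty.\footnote{For $k\le n$, an optimal solution of MC-$k$ or MA-$k$ covers at least $k$ vertices, so it can be split into exactly $k$ nonempty sets if desired.} We write $V(\C)$ for their union, and $\C^V$ for the partition of $V$ that consists of the nonempty members of $\C$ and one singleton for each vertex outside $V(\C)$. The same conventions apply to a collection $\A$ of antichains.

One inequality certifies optimality for all four problems.

\begin{lemma}\label{lem:cert}
Let $\C$ be a collection of $p$ chains and $\A$ a collection of $h$ antichains such that
\[
|V(\C)|+|V(\A)|\ \ge\ n+ph .
\]
If $h=k$, then $\A$ solves MA-$k$ and $\C^V$ solves MCP-$k$. If $p=k$, then $\C$ solves MC-$k$ and $\A^V$ solves MAP-$k$.
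\end{lemma}
\begin{proof}
A chain and an antichain share at most one vertex, so any $k$ antichains cover at most $\min(|C|,k)$ vertices of a chain $C$. Hence their coverage is at most the $k$-norm of any chain partition. If $h=k$, the $k$-norm of $\C^V$ is at most $pk+n-|V(\C)|\le|V(\A)|$, so both $\A$ and $\C^V$ are optimal. For $p=k$, exchange the words chain and antichain.
\end{proof}

\paragraph{Flows and labelings.}
A \emph{network} is a directed multigraph with an integer cost $c(e)$ on each edge and an integer supply $\sigma(a)$ at each node. It has no capacities. A \emph{flow} $f$ assigns nonnegative integers to the edges so that outflow minus inflow equals $\sigma(a)$ at every node $a$. Its cost is $c(f)=\sum_e c(e)f(e)$. A \emph{labeling} $x$ assigns integers to the nodes so that every edge $(a,b)$ satisfies
\[
\slack(a,b):=c(a,b)-x(a)+x(b)\ \ge\ 0 .
\]
Multiplying by $f(a,b)$ and summing over the edges gives
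\begin{equation}\label{eq:dual}
c(f)=\sum_a\sigma(a)x(a)+\sum_e f(e)\slack(e).
\end{equation}
We call $(f,x)$ an \emph{optimal pair} if every edge carrying flow has slack zero, that is, if $c(f)=\sum_a\sigma(a)x(a)$. The \emph{residual graph} of $f$ consists of all edges of the network, together with a reverse edge $(b,a)$ of cost $-c(a,b)$ for each edge $(a,b)$ carrying flow.

The following is our only black box.

\begin{theorem}[{\cite[Theorem 1.1]{Brand}}]\label{thm:mcf}
In a directed multigraph with $M$ edges and with integer supplies, capacities and costs of absolute value $M^{O(1)}$, an integral minimum cost flow can be computed deterministically in $M^{1+o(1)}$ time.
\end{theorem}

It applies to our networks whenever they have no negative cycle. Indeed, some minimum cost flow is then acyclic, so the sum of the positive supplies can serve as the capacity of every edge. It is well known that a dual solution can be found in the same time; we include the argument for completeness.

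\begin{lemma}\label{lem:pair}
Consider a network with $M$ edges, nonnegative costs, and all numbers bounded by $M^{O(1)}$. If it has a flow and some node $s$ reaches all nodes, then an optimal pair $(f,x)$ with $x(s)=0$ can be computed in $M^{1+o(1)}$ time.
\end{lemma}
\begin{proof}
Compute a minimum cost flow $f$. Its residual graph $R$ has no negative cycle, so the distances $d$ from $s$ in $R$ are defined. Put $x=-d$. The triangle inequality says that all edges of $R$ have nonnegative slack. An edge and its reverse have opposite slacks, so $(f,x)$ is an optimal pair.

To find $d$, compute a minimum cost flow in $R$ that sends one unit from $s$ to every other node. Routing along shortest paths uses only edges of slack zero, so by~\eqref{eq:dual} the computed flow also uses only such edges. Thus $d(b)=d(a)+c(a,b)$ on its support. The support connects $s$ to every node, so a graph search along it yields $d$.
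\end{proof}

\paragraph{The networks.}
Take nodes $s$ and $t$ and, for each $v\in V$, a node $v^{in}$ of supply $-1$ and a node $v^{out}$ of supply $+1$. Table~\ref{tab:net} lists the edges, with the condition that each one imposes on a labeling.
\begin{itemize}
\item The \emph{$\alpha_k$ network} has all these edges, and $\sigma(s)=\sigma(t)=0$.
\item The \emph{$\beta_k$ network} omits the return edge, and has $\sigma(s)=k$ and $\sigma(t)=-k$.
\end{itemize}

\begin{table}[ht]
\centering
\caption{The edges of the networks. None of them has a capacity.}\label{tab:net}
\begin{tabular}{llcl}
\hline
Type & Edges & Cost & Condition on $x$\\
\hline
free & $(s,v^{in})$, $(v^{in},v^{out})$, $(v^{out},t)$ for $v\in V$ & $0$ & $x(s)\le x(v^{in})\le x(v^{out})\le x(t)$\\
free & $(u^{out},v^{in})$ for $(u,v)\in E$ & $0$ & $x(u^{out})\le x(v^{in})$\\
penalty & $(v^{out},v^{in})$ for $v\in V$ & $1$ & $x(v^{out})-x(v^{in})\le 1$\\
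return & $(t,s)$ & $k$ & $x(t)-x(s)\le k$\\
\hline
\end{tabular}
\end{table}

Informally, a flow must either visit a vertex or pay its penalty, and a labeling gives each vertex an interval of length $0$ or $1$, with the intervals ordered along every path.

Both networks have $O(m)$ edges, and $s$ reaches every node. Both have a flow: put one unit on each penalty edge and, in the $\beta_k$ network, $k$ units on any path $s,v^{in},v^{out},t$. Hence Lemma~\ref{lem:pair} applies to both.

\section{MA-$k$ in Almost Linear Time}\label{sec:main}

We first show how to turn a flow into chains. Let $G^+$ be the DAG obtained from $G$ by adding $s$, $t$ and the edges $(s,v)$ and $(v,t)$ for all $v\in V$. The \emph{load} of $v\in V$ under an $st$-flow is the amount of flow entering $v$.

\begin{lemma}\label{lem:chains}
Given an integral $st$-flow of value $p\le n$ in $G^+$, we can compute $p$ disjoint chains covering exactly the vertices of positive load in $O(\min\{m\log m,\ m+pn\})$ time.
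\end{lemma}
\begin{proof}
Store the flow as a multigraph with positive integer edge weights. We modify it while keeping it an $st$-flow of value $p$ in which the tail of each edge reaches its head in $G^+$. Call a vertex of $V$ \emph{heavy} if its load is at least $2$.

To \emph{bypass} a heavy vertex $v$, set aside one unit entering $v$ and one unit leaving $v$, as two edges of weight $1$. The remaining edges into $v$ and out of $v$ have the same total weight. While any are left, pick two of them, $(a,v)$ and $(v,b)$, and let $w$ be the smaller of their weights. Subtract $w$ from both, delete those of weight $0$, and add a new edge $(a,b)$ of weight $w$. At the end $v$ has load $1$, and no other load has changed. Each iteration deletes at least one edge at $v$ and adds one edge elsewhere. So the bypass takes $O(\deg v)$ time and increases the number of edges by at most $2$.

Repeatedly bypass a heavy vertex of minimum degree. Once no heavy vertex is left, the flow consists of $p$ paths that share only $s$ and $t$. Their interiors, some of which may be empty, are the required chains.

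For the running time, keep the heavy vertices in doubly linked lists indexed by degree. Adding or deleting an edge updates these lists in constant time, and scanning them upwards from degree $0$ finds the next vertex $v$ in $O(\deg v)$ time. Each vertex is bypassed at most once, so there are never more than $|E|+4n\le4m$ edges. When $r$ heavy vertices remain, the chosen one therefore has degree at most $8m/r$. The total time is $O(\sum_{r=1}^n m/r)=O(m\log m)$. Every degree is also at most $2p$, which gives the bound $O(m+pn)$.
\end{proof}

We now read all the solutions from an optimal pair.

\begin{lemma}\label{lem:extract}
Let $(f,x)$ be an optimal pair of the $\alpha_k$ network (resp.\ the $\beta_k$ network) with $x(s)=0$, and let $p$ be the amount of flow leaving $s$. Then we can solve MA-$k$ and MCP-$k$ (resp.\ MC-$k$ and MAP-$k$) in $O(\min\{m\log m,\ m+pn\})$ time.
\end{lemma}
\begin{proof}
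Let $z$ be the total flow on the penalty edges. In the $\alpha_k$ network put $h=k$; there $c(f)=z+ph$. In the $\beta_k$ network put $h=x(t)$; there $p=k$, $c(f)=z$, and the nodes $s,t$ contribute $-ph$ to $\sum_a\sigma(a)x(a)$. In both cases $x(t)\le h$, and the equality $c(f)=\sum_a\sigma(a)x(a)$ reads
\begin{equation}\label{eq:key}
z+ph=\sum_{v\in V}\bigl(x(v^{out})-x(v^{in})\bigr).
\end{equation}

\emph{Antichains.} By Table~\ref{tab:net}, all labels lie in $\{0,\dots,h\}$ and every term of the sum is $0$ or $1$. So the sum counts the vertices covered by the collection $\A$ of disjoint sets
\[
A_i=\{v\in V\mid x(v^{in})=i-1,\ x(v^{out})=i\},\qquad i=1,\dots,h .
\]
If $u$ reaches $v\ne u$, then a path of free edges leads from $u^{out}$ to $v^{in}$, and so $x(u^{out})\le x(v^{in})$. Hence each $A_i$ is an antichain, and $|V(\A)|=z+ph$. In particular $ph\le n$. As one of $p,h$ equals $k$, both are at most $n$, and $\A$ is built in $O(n)$ time.

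\emph{Chains.} Discard the return edge, if present, and contract each pair $v^{in},v^{out}$ to $v$. The two supplies cancel, so $f$ becomes an $st$-flow of value $p$ in $G^+$. A vertex $v$ of load zero must have received the unit demanded by $v^{in}$ through its penalty edge, so there are at most $z$ such vertices. Lemma~\ref{lem:chains} gives a collection $\C$ of $p$ chains with $|V(\C)|\ge n-z$.

Adding up, $|V(\C)|+|V(\A)|\ge n+ph$, and Lemma~\ref{lem:cert} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:pair} and then Lemma~\ref{lem:extract} to each of the two networks.
\end{proof}

By the proof of Lemma~\ref{lem:cert}, the coverage and the $k$-norm obtained from each network are equal. We have therefore also proved both GK theorems.

\section{MA-$k$ in Parameterized Linear Time}\label{sec:param}

We now find the optimal pairs without Theorem~\ref{thm:mcf}. We maintain an optimal pair $(f,x)$ of the $\beta_p$ network with $x(s)=0$ and $x(t)\le n$, for $p=0,1,2,\dots$

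For $p=0$, let $f$ put one unit on each penalty edge. Let $\ell(v)$ be the number of vertices on a longest path of $G$ ending at $v$, and set
\[
x(s)=0,\qquad x(v^{in})=\ell(v)-1,\qquad x(v^{out})=\ell(v),\qquad x(t)=\max_v\ell(v).
\]
This is an optimal pair, and it is computed in $O(m)$ time.

A \emph{round with threshold $D$}, where $0\le D\le n$, proceeds as follows. Use the slacks as lengths in the residual graph, so that reverse edges have length $0$. For each node $a$, let $\delta(a)$ be the minimum of $D$ and the distance from $s$ to $a$. Replace $x$ by $x-\delta$. If the distance to $t$ was at most $D$, also \emph{push} one unit along the shortest $st$-path found, and increase $p$ by one.

The slack of each residual edge $(a,b)$ changes by $\delta(a)-\delta(b)$, so it stays nonnegative by the triangle inequality. In particular, edges carrying flow keep slack zero. If we push, all edges of the path have new slack zero. Thus $(f,x)$ remains an optimal pair, $x(s)$ stays $0$, and $x(t)$ does not increase. The lengths are nonnegative integers and only distances up to $D$ matter, so Dijkstra's algorithm with $D+1$ buckets~\cite{Dial} performs the round in $O(m)$ time.

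\begin{lemma}[Theorem~\ref{thm:param}, part I]\label{lem:beta}
MC-$k$ and MAP-$k$ can be solved in $O(km)$ time.
\end{lemma}
\begin{proof}
Run $k$ rounds, each with threshold $D=x(t)$. A path $s,v^{in},v^{out},t$ has total slack $x(t)$, so every round pushes. We end with an optimal pair of the $\beta_k$ network, and apply Lemma~\ref{lem:extract} with $p=k$.
\end{proof}

\begin{lemma}[Theorem~\ref{thm:param}, part II]\label{lem:alpha}
MA-$k$ and MCP-$k$ can be solved in $O((\alpha_k/k)m)$ time.
\end{lemma}
\begin{proof}
While $x(t)>k$, run a round with threshold $D=x(t)-k$. No round lowers $x(t)$ below $k$, and a round that does not push lowers it to exactly $k$. So there are at most $p+1$ rounds, where $p$ is the final number of pushes. At the end, either $x(t)=k$, or $p=0$ and $x(t)\le k$. In both cases, adding the return edge with $p$ units of flow gives an optimal pair of the $\alpha_k$ network. Apply Lemma~\ref{lem:extract}. Its proof shows that $pk\le|V(\A)|=\alpha_k$. Since also $k\le\alpha_k$, the total time is $O((p+1)m)=O((\alpha_k/k)m)$.
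\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
The two bounds are Lemmas~\ref{lem:beta} and~\ref{lem:alpha}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BK} M.~A. Babenko and A.~V. Karzanov. Free multiflows in bidirected and skew-symmetric graphs. \emph{Discrete Appl. Math.} 155, 2007. arXiv:math/0510463.

\bibitem{BNW} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. FOCS 2022.

\bibitem{Brand} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023. arXiv:2309.16629.

\bibitem{Caceres} M.~C\'aceres. Minimum chain cover in almost linear time. ICALP 2023. arXiv:2305.02166.

\bibitem{MPC} M.~C\'aceres, M.~Cairo, B.~Mumey, R.~Rizzi and A.~I. Tomescu. Minimum path cover in parameterized linear time. arXiv:2211.09659, 2022.

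\bibitem{CGJT} M.~C\'aceres, A.~Grigorjew, W.~P. Jiamjitrak and A.~I. Tomescu. Maximum coverage $k$-antichains and chains: a greedy approach. ESA 2026, LIPIcs 388, article 108. Numbering follows arXiv:2502.06459.

\bibitem{CE} K.~Cameron and J.~Edmonds. Coflow polyhedra. \emph{Discrete Math.} 101, 1992.

\bibitem{Chen} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022. Numbering follows arXiv:2203.00671.

\bibitem{Dial} R.~B. Dial. Algorithm 360: shortest-path forest with topological ordering. \emph{Commun. ACM} 12, 1969.

\bibitem{Dilworth} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51, 1950.

\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. \emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{Frank} A.~Frank. On chain and antichain families of a partially ordered set. \emph{J. Combin. Theory Ser. B} 29, 1980.

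\bibitem{Fulkerson} D.~R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proc. Amer. Math. Soc.} 7, 1956.

\bibitem{Gavril} F.~Gavril. Algorithms for maximum $k$-colorings and $k$-coverings of transitive graphs. \emph{Networks} 17, 1987.

\bibitem{Greene} C.~Greene. Some partitions associated with a partially ordered set. \emph{J. Combin. Theory Ser. A} 20, 1976.

\bibitem{GK} C.~Greene and D.~J. Kleitman. The structure of Sperner $k$-families. \emph{J. Combin. Theory Ser. A} 20, 1976.

\bibitem{KP22} S.~Kogan and M.~Parter. Beating matrix multiplication for $n^{1/3}$-directed shortcuts. ICALP 2022.

\bibitem{KP24} S.~Kogan and M.~Parter. The algorithmic power of the Greene-Kleitman theorem. ESA 2024, LIPIcs 308, article 80.

\bibitem{Makinen} V.~M\"akinen, A.~I. Tomescu, A.~Kuosmanen, T.~Paavilainen, T.~Gagie and R.~Chikhi. Sparse dynamic programming on DAGs with small width. \emph{ACM Trans. Algorithms} 15, 2019.

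\bibitem{Mirsky} L.~Mirsky. A dual of Dilworth's decomposition theorem. \emph{Amer. Math. Monthly} 78, 1971.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}
\end{document}
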